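\documentclass[twocolumn,aps,prl,amsfonts,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Certified Ground States of the Two-dimensional {\em XY\/} Spin Glass\\
in Expected Time $2^{O(L)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm that, for every $L\times L$ sample of the Edwards-Anderson
{\em XY\/} spin glass, returns a configuration provably within $2^{-k}$ of the
ground-state energy. For Gaussian couplings, and for bimodal couplings with any fixed
broadening, we prove that its mean running time is $2^{O(L)}k^{O(\log L)}$. Genetic
embedded matching carries no such guarantee, and clock-model transfer matrices take
time $2^{O(L(k+\log L))}$. The bound holds for open, periodic, antiperiodic and random
boundaries, and hence for the corresponding defect energies. It depends on the
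disorder: under the exponential time hypothesis, no algorithm reaches $k=O(L^2)$ in
time $2^{o(L^2)}$ for arbitrary couplings. For strictly bimodal couplings the
algorithm is still exact, but we prove only a weaker time bound.
\end{abstract}

\maketitle

Much of what is known about short-range spin glasses at low temperatures comes from
computing ground states of the model of Edwards and Anderson (EA) \cite{ea}. For
planar spins $\bm S_i=(\cos\phi_i,\sin\phi_i)$ its Hamiltonian is
\begin{equation}
\label{eq:H}
{\cal H}=-\sum_b J_b\cos\phi_b ,
\end{equation}
where $b=(i,i')$ runs over nearest-neighbor bonds, $\phi_b=\phi_i-\phi_{i'}$, and the
couplings $J_b$ are quenched random variables. The Ising version is solved on planar
lattices in polynomial time by matching \cite{bieche}, and with any boundary
conditions (BCs) in time $2^{O(L)}$ by a transfer matrix. For continuous spins the
first method does not apply, and the cost of the second depends exponentially on the
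number of digits required.

Accuracy matters because the quantities of interest are small differences. Scaling
theory \cite{bray} characterizes the zero-temperature fixed point by the response of
the ground-state energy $E_0$ to a change of BCs, $[|\Delta E|]_J\sim L^\theta$, with
$[\cdot]_J$ the disorder average. In two dimensions the spin and chiral exponents are
both estimated to be negative. One must therefore determine two energies of order
$L^2$ with an absolute error that tends to zero as $L$ grows.

Three kinds of methods are available. The first is heuristic search. With their
genetic embedded-matching technique, Weigel and Gingras \cite{wg} treated $\pm J$
samples up to $L=28$ and obtained $\theta_s=-0.308(30)$ and $\theta_c=-0.114(16)$. The
technique is quasi-exact: its reliability is judged statistically \cite{weigel}, and
the population needed for a fixed success rate is reported to grow exponentially with
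system size \cite{wg08}. The second is discretization. Rounding to a $q$-state clock
model \cite{lupo} gives a rigorous error $\varepsilon=2^{-k}$ for
$q\sim L/\sqrt\varepsilon$, and a transfer matrix then takes time
$2^{O(L(k+\log L))}$. The general scheme of Bienstock and Mu\~noz for polynomial
problems of treewidth $\omega$ likewise costs $\varepsilon^{-O(\omega)}$ \cite{bm}.
The third is real algebraic geometry, which takes time $2^{O(L^2)}k^{O(1)}$
\cite{bpr}. To our knowledge, the best rigorous bound to date is thus exponential in
$L\min(k+\log L,L)$. Here we reduce this exponent to $O(L)$ for continuous disorder.

We consider a rectangle with sides between $2$ and $L$. BCs are described by extra
bonds in \eqref{eq:H}, with $\phi_b=\phi_i-\phi_{i'}-\gamma_b$ for fixed $\gamma_b$.
An extra bond joins a perimeter site either to a site of the first row or column or to
a pinned external spin, and no site meets more than eight bonds. This includes open,
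periodic, antiperiodic and twisted BCs. It includes pinned edges, one of which may be
rotated or reflected to induce a spin or chiral defect. It also includes the
random-antirandom BCs of Ref.~\cite{wg}, after the rigidly linked last column is
eliminated. If there are pinned spins, we require one of them to be bonded to the lower
left corner. If there are none, we add such a spin, with a coupling $J_0$ drawn
uniformly from $[-1,1]$. By rotation invariance this lowers $E_0$ by exactly $|J_0|$,
and an $\varepsilon$-optimal state of the enlarged system is $\varepsilon$-optimal for
the original one.

Our main result is the following, where $C$ denotes absolute constants that may change
from line to line. {\em For every sample, the algorithm below returns a configuration
of energy at most $E_0+\varepsilon$. Suppose that the BCs are chosen independently of
the couplings, and that the couplings are independent, with densities obeying
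\begin{equation}
\label{eq:dens}
P_b(J)\le K e^{-3|J|}
\end{equation}
for some $K\ge 11$. Then, for $\varepsilon=2^{-k}$ and $k\ge2$, the number $N$ of steps
satisfies
\begin{equation}
\label{eq:main}
[N]_J\le K^{CL}\,k^{C\log L}.
\end{equation}
Without these assumptions, every sample with all $|J_b|\le2$ has}
\begin{equation}
\label{eq:worst}
N\le(2+L/\varepsilon)^{CL}.
\end{equation}
A step consists of $O(L^2)$ arithmetic and trigonometric operations, for which
$O(k+\log L+\log(2+\max_b|J_b|))$ bits suffice. The standard Gaussian obeys
\eqref{eq:dens} with $K=36$. Any pattern of couplings $\pm1$, each shifted
independently and uniformly within $[-\sigma,\sigma]$, $\sigma\le1$, obeys it with
$K=e^6/2\sigma$. For fixed $K$, the bound \eqref{eq:main} is $2^{O(L)}$ for all
$k\le2^{L/\log L}$. For $k=O(\log L)$ it replaces the exponent $L\log L$ by $L$, and
for $k=L$ it replaces $L^2$ by $L$.

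The algorithm combines nested dissection \cite{george} with branch and bound. It is
known that second-order bounds keep the number of boxes near a nondegenerate minimum
bounded under refinement, with a constant that depends on the Hessian \cite{cluster}.
In a spin glass, however, there is no a priori control of soft modes or of competing
minima. In the spirit of smoothed analysis \cite{st,bv}, we obtain this control from
the randomness of the couplings, by a first-moment count similar to those used for
metastable states \cite{bm81}. The obstacle is that a bond between collinear spins
exerts no torque, whatever its coupling. We overcome it by cutting the lattice along
{\em ladders\/}, that is, pairs of adjacent rows or columns.

The cuts are fixed in advance. First remove the two leftmost columns, and then the two
bottom rows of the remainder. From every later rectangle $Q$ with more than one site,
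remove two central lines perpendicular to a longest side. Each cut removes a ladder $X$
of $m=2\ell$ sites and leaves rectangles $Q_1$ and $Q_2$, possibly empty. No bond joins
$Q_1$ to $Q_2$, since the first two cuts leave only one piece and remove the entire
first row and column. The lower left site of each ladder is bonded to a pinned spin or
to an earlier ladder; we select one such bond and call it the {\em anchor\/}. After the
first two cuts, the longer side is at least halved by every two cuts. At depth $d$ it is
therefore at most
\begin{equation}
\label{eq:side}
s_d=4L\,2^{-d/2},\qquad\text{so that}\quad d\le2\log_2L+4 .
\end{equation}

Let ${\cal H}_Q$ be the energy of the bonds meeting $Q$, with the outside spins fixed
to values $\xi$. We minimize it recursively to tolerance
$\varepsilon_d=8^{-d}\varepsilon$. A single spin is simply aligned with its local
field. Otherwise, let $f(t)$ be the minimum of ${\cal H}_Q$ when the angles on $X$
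equal $t$, and let $f^*=\min f$. To {\em evaluate\/} $t$, we solve $Q_1$ and $Q_2$ with
outside spins $(\xi,t)$ and tolerance $\varepsilon_d/8$. We then compute an upper bound
$F(t)$ on the energy of the resulting configuration, with rounding error at most
$\varepsilon_d/4$. Thus
\begin{equation}
\label{eq:F}
f(t)\le F(t)\le f(t)+\varepsilon_d/2 .
\end{equation}
Each evaluation or single-spin alignment, at any depth, counts as one step.

For a set $B$ of bonds write $W(B)=\sum_{b\in B}|J_b|$. Let $B_X$ be the set of bonds
meeting $X$, and compute a number $\Lambda$ with $W(B_X)\le\Lambda\le W(B_X)+1$. At
level $j=0,1,\ldots$ we hold a list of cubes of side $h=2\pi2^{-j}$ in the space of
$t$, beginning with the single cube $[0,2\pi]^m$. We evaluate their centers and call
the smallest value $U$. If $\Lambda h^2\le\varepsilon_d$, we return the configuration
belonging to $U$. Otherwise we {\em retain\/} the cubes whose centers satisfy
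\begin{equation}
\label{eq:keep}
F(t)\le U+\Lambda h^2 ,
\end{equation}
and split each into $2^m$ cubes to form the next list.

We first show that the answer is always correct. Given $t$, fix exact minimizers in
$Q_1$ and $Q_2$, and let $p(t)$ be the gradient of ${\cal H}_Q$ with respect to the
angles on $X$ in this configuration. It is used only in the analysis. If each angle on
$X$ moves by at most $\delta$, each $\phi_b$ moves by at most $2\delta$. Keeping the
other spins fixed therefore gives
\begin{equation}
\label{eq:taylor}
f(t+u)\le f(t)+p(t)\cdot u+2\Lambda\|u\|_\infty^2 .
\end{equation}
At a minimizer $t^*$ of $f$ we have $p(t^*)=0$. Suppose that a listed cube contains
$t^*$, as is true for $j=0$. By \eqref{eq:F} and \eqref{eq:taylor}, its center has
$F\le f^*+\Lambda h^2/2+\varepsilon_d/2$. If the procedure stops, this gives
$U\le f^*+\varepsilon_d$, as required. If not, it gives $F\le f^*+\Lambda h^2$. Since
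$U\ge f^*$, the cube is then retained, and the supposition holds at the next level.
Induction over the levels and the dissection proves correctness.

If all $|J_b|\le2$, then $\Lambda\le16m+1$ with $m\le2s_d$, and the last level has
$2^j\le\max(1,4\pi\sqrt{\Lambda/\varepsilon_d})$. At most $2\cdot2^{jm}$ centers are
evaluated in one call. Multiplying over the depths gives
$\log N\le C\sum_d s_d\{\log(2+L/\varepsilon)+d\}$, which proves \eqref{eq:worst}.

To prove \eqref{eq:main}, note that the torques at a retained center are small. At a
level where the procedure does not stop, we have just seen that
$U\le f^*+\Lambda h^2$. Hence \eqref{eq:keep} implies $f(t)\le f^*+2\Lambda h^2$.
Taking $u_i=-h\,\mathrm{sign}\,p_i$ in \eqref{eq:taylor} and using $f(t+u)\ge f^*$, we
find $\|p(t)\|_1\le4\Lambda h$. At such a level we also have
$e^{\Lambda/2}\ge\max(1,\Lambda)\ge\max(1,\varepsilon_d/h^2)$. Thus, for each of the
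$2^{jm}$ possible centers $t$ of level $j$, the indicator $I(t)$ that its cube is
retained obeys
\begin{equation}
\label{eq:ind}
I(t)\le\min\Big(1,\frac{h^2}{\varepsilon_d}\Big)
\exp\Big(1+W(B_X)-\frac{\|p(t)\|_1}{8h}\Big).
\end{equation}

Small torques are improbable. Let $A$ be the set of bonds that meet $X$ but neither
$Q_1$ nor $Q_2$, so that $|A|\le8m$. Fix $t$, $\xi$ and all couplings outside $A$. The
minimizers in $Q_1$ and $Q_2$ can be chosen independently of the couplings in $A$.
Hence
\[
p_i=\sum_{b\ni i}\pm J_b\sin\phi_b
\]
is an affine function of those couplings, with all angles held fixed. Define
\[
\br{x}=h+\mathrm{dist}(x,\pi\mathbb Z).
\]
Since $|\sin x|\ge(2/\pi)\,\mathrm{dist}(x,\pi\mathbb Z)$, condition \eqref{eq:dens}
gives, for every real $z$,
\begin{multline}
\label{eq:onebond}
\int dJ\,P_b(J)\,e^{2|J|-|J\sin\phi_b+z|/8h}\\
\le K\min\Big(2,\frac{16h}{|\sin\phi_b|}\Big)\le\frac{28Kh}{\br{\phi_b}} .
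\end{multline}
Consider the graph formed by the ladder and its anchor. Take a spanning tree
${\cal T}$, rooted at the fixed end of the anchor. Its $m$ bonds lie in $A$, and we
integrate over their couplings from the root outward. The coupling between a site $i$
and its parent enters only their two torques. When its turn comes, the parent either is
the root or has had its factor removed already, so \eqref{eq:onebond} applies and
removes the factor $e^{-|p_i|/8h}$. Each remaining bond of $A$ contributes
$[e^{2|J_b|}]_J\le2K$. Choosing the best tree for the given $t$ and $\xi$, we obtain for
the average over the couplings in $A$
\begin{gather}
\label{eq:smallball}
\big[e^{2W(A)-\|p(t)\|_1/8h}\big]_A\le(28K)^{8m}\,w(t),\\
w(t)=\min_{\cal T}\prod_{b\in{\cal T}}\frac{h}{\br{\phi_b}} .\nonumber
\end{gather}

The central estimate is that, summed over all centers of level $j$,
\begin{equation}
\label{eq:ladder}
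\sum_t w(t)\le C^m(j+1)^2 .
\end{equation}
For a single row of spins there is only one spanning tree, and the sum would grow as
$j^m$. The choice of trees in a ladder makes the power of $j$ independent of $m$.

To prove \eqref{eq:ladder}, let $a_0$ be the anchor angle, $r_1,\ldots,r_\ell$ the rung
angles, and $a_i,a_i'$ the angles of the two leg bonds between rungs $i$ and $i+1$. With
suitable orientations, $a_i'=a_i+r_{i+1}-r_i$. As $t$ runs over the centers, the $m$
variables $a_0,\ldots,a_{\ell-1},r_1,\ldots,r_\ell$ run independently over grids of
spacing $h$ on the circle. For each $i=1,\ldots,\ell-1$, delete the bond with the
smallest $\br{\cdot}$ among $a_i,a_i',r_{i+1}$. The other two attach the sites of rung
$i+1$ to the preceding part of the ladder without forming a loop, so a spanning tree
remains. Deleting instead the smallest among $a_i,a_i',r_i$ gives a second spanning
tree, grown from the other end. We bound $w$ by the geometric mean of the two products
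and use $\min(x,y,z)\le(xy)^{1/4}z^{1/2}$. This yields
\begin{equation}
\label{eq:mean}
w(t)\le\frac{h^2}{\br{a_0}\br{r_1}}\prod_{i=1}^{\ell-1}
\frac{h^2\,\br{r_i}^{1/4}}{\big(\br{a_i}\br{a_i'}\br{r_{i+1}}\big)^{3/4}} .
\end{equation}

For $\alpha=3/4$ and $\beta\in\{1/2,3/4\}$, a sum over any grid of spacing $h$
satisfies
\begin{equation}
\label{eq:conv}
h\sum_x\br{x}^{-\alpha}\br{x-y}^{-\beta}\le C\br{y}^{1-\alpha-\beta}.
\end{equation}
Indeed, at most $4z/h$ grid points have $\br{x}\le z$. Where $\br{x}\le\br{x-y}$, the
triangle inequality gives $\br{x-y}\ge\max(\br{x},\br{y}/2)$. Group these terms into
dyadic ranges of $\br{x}$. The resulting geometric series converge below $\br{y}$
because $\alpha<1$, and above $\br{y}$ because $\alpha+\beta>1$; each is at most
$C\br{y}^{1-\alpha-\beta}$. The other terms are treated by exchanging $(x,\alpha)$ with
$(x-y,\beta)$.

Now sum the last factor of \eqref{eq:mean}, $i=\ell-1$. By \eqref{eq:conv}, the sum
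over $a_i$ produces $C\br{r_{i+1}-r_i}^{-1/2}$. The sum over $r_{i+1}$ then produces
$C\br{r_i}^{-1/4}$, which cancels the numerator. The same applies to
$i=\ell-2,\ldots,1$ in turn. We are left with the sums over $a_0$ and $r_1$, each of the
form $h\sum_x\br{x}^{-1}\le C(j+1)$. This proves \eqref{eq:ladder}.

It remains to combine the depths. The boundary values passed to a subproblem are
correlated with its couplings, but \eqref{eq:smallball} holds uniformly in those
couplings, and this is enough. Let $N(Q,\xi)$ be the number of steps for $Q$. For
deterministic $\xi$ it depends only on the bonds meeting $Q$, and
\[
N(Q,\xi)=\sum_{t'\ \text{evaluated}}\Big\{1+\sum_{\nu=1,2}N\big(Q_\nu,(\xi,t')\big)\Big\}.
\]
Let $\partial Q$ be the set of bonds with exactly one end in $Q$, so that
$|\partial Q|\le32s_d$, and put
\[
T(Q)=\sup_\xi\big[e^{W(\partial Q)}N(Q,\xi)\big]_J .
\]
This is zero for an empty region and at most $(2K)^8$ for a single site. A bond meeting
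$Q_\nu$ belongs to at most one of $\partial Q$ and $B_X$, and in either case to
$\partial Q_\nu$. Therefore
\[
W(\partial Q)+W(B_X)\le W(\partial Q_1)+W(\partial Q_2)+2W(A).
\]
The couplings in $A$, those meeting $Q_1$ and those meeting $Q_2$ form three independent
families. Let $t'$ be the center of one of the $2^m$ subcubes of the cube centered at
$t$. Using \eqref{eq:ind}, averaging over $A$ with \eqref{eq:smallball}, and then
averaging over the other two families, we get
\begin{multline*}
\big[e^{W(\partial Q)}I(t)\,N\big(Q_1,(\xi,t')\big)\big]_J\\
\le e\min\Big(1,\frac{h^2}{\varepsilon_d}\Big)(28K)^{8m}(2K)^{|\partial Q_2|}\,
w(t)\,T(Q_1).
\end{multline*}
The terms with $Q_2$ and with $1$ are bounded in the same way. The single center of
level $0$ contributes at most $K^{Cs_d}\{1+T(Q_1)+T(Q_2)\}$, by independence. We sum
over $t'$, then over $t$ using \eqref{eq:ladder}, and finally over the levels using
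\[
\sum_{j\ge0}(j+1)^2\min\Big(1,\frac{4\pi^24^{-j}}{\varepsilon_d}\Big)\le C(k+3d)^3 .
\]
The result is the recursion
\begin{equation}
\label{eq:rec}
T(Q)\le K^{Cs_d}(k+3d)^3\{1+T(Q_1)+T(Q_2)\}.
\end{equation}
By \eqref{eq:side}, $\sum_ds_d\le CL$ and there are $O(\log L)$ depths. Moreover,
$k+3d\le k(1+3d)$ and $\prod_d(1+3d)^3\le C^L$. Iterating \eqref{eq:rec}, and using
$[N]_J\le T$ for the whole sample, proves \eqref{eq:main}.

Two runs thus enclose a defect energy in an interval of length $2\varepsilon$. The
output also determines the products $\bm S_i\cdot\bm S_{i'}$ on the bonds, by an
isolation argument of the type used in Ref.~\cite{bv}. Let $G(x)=-E_0$, regarded as a
function of $x=J_b$. It is convex with slopes in $[-1,1]$. Every $\varepsilon$-optimal
configuration satisfies $G(x\pm\delta)\ge G(x)-\varepsilon\pm\delta\cos\phi_b$. The
values of $\cos\phi_b$ in all such configurations, including all ground states, hence
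lie in one interval of length
\[
\{G(x+\delta)-2G(x)+G(x-\delta)+2\varepsilon\}/\delta .
\]
The second difference is nonnegative and has integral at most $2\delta^2$. For
$\delta=\sqrt{\varepsilon/K}$ the mean length is therefore at most
$4\sqrt{K\varepsilon}$. By Markov's inequality, the output reproduces every $\cos\phi_b$
of every ground state to within $\varepsilon^{1/4}$, except with probability at most
$CL^2\sqrt K\,\varepsilon^{1/4}$.

The proof has two direct extensions. First, it uses a density only for ladder and anchor
bonds; for the others, $[e^{2|J_b|}]_J\le2K$ suffices. For $\varepsilon=L^{-O(1)}$ we may
stop iterating \eqref{eq:rec} once $s_d\le L/\log L$, since the counting behind
\eqref{eq:worst} then bounds the remaining cost by $2^{O(L)}$. The ladders and anchors
above this depth contain $O(\sum_d2^ds_d)=O(L\log L)$ bonds. Broadening only these gives
mean time $K^{O(L)}$, with all other couplings exactly $\pm1$. Second, planarity was not
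used. In $D$ dimensions one cuts along two adjacent layers, removing the $D$ lower faces
first. A path that snakes through one layer from its lowest corner, together with its
copy in the other layer, forms a spanning ladder. With $m$ and $|\partial Q|$ now of
order $s_d^{D-1}$, the same argument gives $[N]_J\le K^{CL^{D-1}}k^{C\log L}$, where $C$
depends on $D$.

Finally, we show that no bound like \eqref{eq:main} can be expected for arbitrary
couplings. The exponential time hypothesis excludes solving 3-SAT on $n$ variables in
time $2^{o(n)}$. By the sparsification lemma \cite{ipz} and the standard reduction
through subset sum, it also excludes time $2^{o(M)}$ for the partition problem: given
positive integers $n_1,\ldots,n_M$ of $O(M)$ bits, decide whether some signed sum
$\sum\pm n_i$ vanishes. We encode this problem in the chiralities of $M$ plaquettes,
adapting Saxe's reduction for linkages \cite{saxe}.

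Take a Hamiltonian cycle with $\Theta(M)$, and at least $M$, edges on a square grid, and
enlarge it by a factor of five. It fits into a lattice with $L=\Theta(\sqrt M)$. Mark the
middle bonds of $M$ of the enlarged edges. Complete each marked bond to a plaquette,
above it or to its right; the added sites are distinct and lie off the cycle. Put
$Z=\sum n_i$ and $\alpha_i=n_i/Z$. Give the $i$th marked bond the coupling $-\lambda_i$,
where
\[
\lambda_i=\frac1{4\cos^2(\alpha_i/3)-1}\in[1/3,1].
\]
The other bonds of the cycle and of the plaquettes have coupling $1$, and all remaining
couplings vanish.

Let $\alpha\in[-\pi,\pi]$ be the angle across a marked bond. At a stationary point of the
two added spins, the three added bonds have equal sines. Either their angles are equal,
or their cosines sum to at most $1$. Their minimal energy is thus $-3x$, with
$x=\cos(\alpha/3)\ge1/2$, and the plaquette energy is $\lambda_i(4x^3-3x)-3x$. This has
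second derivative at least $4$ in $x$, and its minimum lies at $|\alpha|=\alpha_i$. The
excess energy is therefore at least $(|\alpha|-\alpha_i)^4/C$. An unmarked bond of the
cycle similarly has excess at least $\alpha^4/C$. If a signed sum vanishes, all these
minima are attained together. If none does, every $\sum\pm\alpha_i$ is at distance at
least $1/Z$ from $2\pi\mathbb Z$. Some angle of the cycle then misses its optimal values
by at least $1/(ZL^2)$, so $E_0$ exceeds the sum of the minima by at least
$(ZL^2)^{-4}/C=2^{-O(M)}$. Rounding the $\lambda_i$ to $O(M)$ bits preserves this
distinction. Hence, {\em under the exponential time hypothesis, no algorithm determines
$E_0$ to $k=CL^2$ binary places in time $2^{o(L^2)}$ for all couplings in $[-1,1]$.} At
the same accuracy, \eqref{eq:main} gives mean time $2^{O(L)}$.

In conclusion, ground states of the two-dimensional {\em XY\/} spin glass can be
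computed with a guaranteed energy error for every sample. For Gaussian or broadened
bimodal disorder, the mean cost is $2^{O(L)}$ for any polynomial number of digits, the
same order of exponent as for an Ising transfer matrix. We have not implemented the
method or optimized its constants, and we offer no new estimates of $\theta_s$ or
$\theta_c$. Two cases studied in Ref.~\cite{wg} lie outside \eqref{eq:main}: strictly
bimodal couplings, which have no density, and domain-wall BCs, which are built from the
sample's own ground state. For these the algorithm is still exact, but for bounded
couplings we prove only \eqref{eq:worst}, which for $\varepsilon\le1$ has the order of
the clock-model bound. Extending \eqref{eq:main} to these cases is open. So is the
Heisenberg model, where a ladder has fewer bonds than angular degrees of freedom.

\end{document}
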